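# Tree Alignment in Cubic Time and Faster

Claude

*Autonomous unpublished manuscript*

## Abstract

The tree alignment distance of two rooted, ordered, and labeled trees is the cost of the cheapest way to overlay them after inserting blank nodes. For trees with at most $n$ nodes and degree at most $\Delta$, the best known running time has been $O(n^2\Delta^2)$ since Jiang, Wang, and Zhang introduced the problem more than 30 years ago. In the worst case this is $O(n^4)$. We give an algorithm using $O(n^2\Delta)$ time, which also improves the best known space bound by a factor $\Delta$. More generally, we solve the problem in the time of a single min-plus matrix product. We complement this with a reduction from finding a heavy triangle in a weighted graph. Hence, tree alignment is subcubic equivalent to all-pairs shortest paths. Combined with recent algorithms for min-plus products, our result gives truly subcubic time for polynomially bounded integer costs.

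## 1 Introduction

Let $F$ and $G$ be rooted, ordered, and labeled trees, let $\lambda$ be a *blank* label, and let $\gamma$ be a cost function on pairs of labels. An *alignment* of $F$ and $G$ is an ordered tree whose nodes carry pairs of labels other than $(\lambda,\lambda)$. Keeping the first components and deleting the blank nodes must give $F$, and doing the same with the second components must give $G$. Here, deleting a node puts its children in its place. The cost of an alignment is the sum of $\gamma$ over its nodes, and the *tree alignment distance problem* is to compute the minimum cost.

The problem was introduced by Jiang, Wang, and Zhang [13] and is a standard method for comparing RNA secondary structures [11]. Together with tree edit distance and tree inclusion, it is one of the three problems in Bille's survey of tree matching [4].

Let $n$ bound the number of nodes and $\Delta\ge1$ the number of children of a node in both trees. The algorithm of [13] uses $O(n^2\Delta^2)$ time and $O(n^2\Delta)$ space. Wang and Zhang [18] reduced the space to $O(n\Delta^2\log n)$. Better time bounds are known for similar trees [12] and on average [10], but to our knowledge the $O(n^4)$ worst-case bound has never been improved. In contrast, tree edit distance has gone from $O(n^4)$ [19] over $O(n^3\log n)$ [14] to $O(n^3)$ [8], and is now known to be equivalent to all-pairs shortest paths (APSP) [6, 16]. We show the following result.

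**Theorem 1.** *The tree alignment distance problem can be solved in $O(n^2\Delta)$ time and $O(n\Delta\log(2n/\Delta))$ space. More generally, if the min-plus product of two $s\times s$ matrices can be computed in $O(s^\mu)$ time for a constant $\mu>2$, then the problem can be solved in $O(n^2\Delta^{\mu-2})$ time.*

The cost function is arbitrary and need not be a metric. Our second result is a reduction in the opposite direction.

**Theorem 2.** *Let $w$ be an $n\times n$ matrix with entries in $\{0,\dots,W\}$, let $0\le\tau\le 3W$ be an integer, and let $1\le N\le n$. Deciding if $w(i,j)+w(j,k)+w(k,i)>\tau$ for some $i,j,k$ reduces to $\lceil n/N\rceil$ instances of tree alignment with $O(n)$ nodes and degree $O(N)$. Each instance is built in $O(n^2)$ time and has a metric cost function with integer values polynomial in $n$ and $W$.*

This triangle problem is subcubic equivalent to APSP and to the min-plus product [17]. By Theorems 1 and 2, so is tree alignment. For $W=1$ the triangle problem contains triangle detection. Hence, for $\Delta=n^{\Omega(1)}$, a combinatorial algorithm using $O(n^2\Delta^{1-\epsilon})$ time would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication [17]. In this sense the first time bound of Theorem 1 is optimal.

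With algebraic methods we can go below cubic time. Let $\omega$ denote the exponent of matrix multiplication.

**Corollary 3.** *There is a constant $\delta>0$ such that the tree alignment distance can be computed in $O(n^{3-\delta})$ time for polynomially bounded integer costs. For unit costs, it can be computed in $\tilde O(n^{(3+\omega)/2})$ time by a randomized algorithm.*

We assume a word RAM on which $\gamma$ can be evaluated, and sums of costs added and compared, in constant time. The input is read-only and is not counted in the space bounds.

### 1.1 Techniques

The algorithm of [13] aligns the children of every node in one tree with every interval of siblings in the other. For large degrees this is already $\Theta(n^3)$ subproblems, and each has a linear number of choices.

We instead view an alignment as a path in the grid spanned by the parenthesis strings of the trees, subject to the condition that no node of $F$ crosses a node of $G$. This condition is not local, so two paths cannot in general be joined. However, they can be joined at any point where one of the two trees is at its top level. We divide both trees recursively into clusters and, for a pair of clusters of size $s$, store the best paths between $O(s)$ such points. The main observation is that the non-crossing condition forces every path through these points whenever it moves from one cluster to another. Consequently, two tables can be merged with a constant number of min-plus products.

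### 1.2 Related Work

Parenthesis strings were used for tree edit distance by Klein [14]. Mao [15] and Nogler et al. [16] sped up tree edit distance with min-plus products, and our unit-cost bound equals the bound of [16] for that problem. Their algorithms do not enforce the non-crossing condition, which is what distinguishes alignment from edit distance.

Tables of boundary-to-boundary distances in a grid go back to Apostolico et al. [3]. Our clusters are those of top trees [2], with the horizontal and vertical merges of [5]. The order of evaluation in Section 5.2 follows Wang and Zhang [18]. The use of large linear terms to force indices to agree in Section 7 follows Bringmann et al. [6].

### 1.3 Outline

Section 2 restates the problem in terms of paths, and Section 3 describes the clustering. Section 4 gives an $O(n^\mu)$ time algorithm, which Section 5 refines to prove Theorem 1. Corollary 3 and Theorem 2 are proved in Sections 6 and 7.

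## 2 Notation and Definitions

We write a tree $F$ as a string of $2|F|$ parentheses, with an opening and a closing parenthesis for each node. A *position* $x\in\{0,\dots,2|F|\}$ is the gap after the first $x$ parentheses, and the *range* $[x,x')$ consists of the parentheses between positions $x$ and $x'$. A node *straddles* $x$ if it opens before $x$ and closes after $x$. The *interior* of a node is the range strictly between its parentheses. A *sibling range* is the range occupied by the whole tree, or by one or more consecutive siblings and their descendants.

**Paths.** A *point* is a pair $(x,y)$ of a position in $F$ and a position in $G$. Points are compared coordinatewise. A *path* from $p$ to $q\ge p$ is a sequence of steps, each of which reads the next parenthesis of $F$, of $G$, or of both. In the last case the step is *diagonal*.

The *time* of a parenthesis is the number of the step that reads it. Parentheses before $p$ have time $-\infty$, and those after $q$ have time $+\infty$. Let $o(v)$ and $c(v)$ be the times at which node $v$ opens and closes. Two nodes $u$ and $v$ from different trees

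- *cross* if $o(u)<o(v)<c(u)<c(v)$ or $o(v)<o(u)<c(v)<c(u)$, and
- are *matched* if $o(u)=o(v)$ and $c(u)=c(v)$, and these times are finite.

A path is *valid* if no two nodes cross and every diagonal step reads parentheses of two matched nodes. Identifying nodes with their labels, define for $u\in F$ and $v\in G$
$$g(u,v)=\gamma(u,\lambda)+\gamma(\lambda,v)-\gamma(u,v).$$
The *gain* of a valid path is the sum of $g$ over its matched pairs. Let $\mathrm{val}(p,q)$ be the maximum gain of a valid path from $p$ to $q$. If $p\not\le q$, let $\mathrm{val}(p,q)=-\infty$.

**Lemma 1.** *(i) If $p\le q$ then $\mathrm{val}(p,q)\ge0$. (ii) The alignment distance is*
$$\sum_{u\in F}\gamma(u,\lambda)+\sum_{v\in G}\gamma(\lambda,v)-\mathrm{val}\big((0,0),(2|F|,2|G|)\big).$$

*Proof.* (i) Cut each of the two ranges at a position of minimum depth. Read the first part from $F$, the first part from $G$, the second part from $F$, and the second part from $G$, in this order. A node that opens in a first part closes in that part, and a node that closes in a second part opens in that part. Hence no nodes cross, and the gain is $0$.

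(ii) The parenthesis string of an alignment describes a valid path between the two corners, and the cost of the alignment is the two sums minus the gain of the path. Conversely, on a valid path between the corners, the time intervals of the nodes are pairwise nested or disjoint. They define an ordered forest that restricts to $F$ and to $G$. If this forest is a tree, it is an alignment. Otherwise the two roots have disjoint intervals and the gain is $0$. This gain is also attained by the alignment that places $G$ below the root of $F$. $\square$

**Pieces.** A *piece* $X$ of a tree consists of a sibling range, called its *span*, and a set of disjoint *holes*. Each hole is the nonempty interior of a node in the span. The *nodes* of $X$ are the nodes of the span that are not in a hole, and $|X|$ is their number.

The *positions* of $X$ are the positions of the span, including its ends, that are not strictly inside a hole. A position of $X$ is

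- a *top position* if no node of the span straddles it, and
- a *boundary position* if it is an end of the span or of a hole.

Let $X$ be a piece of $F$ and $Y$ a piece of $G$. A *point of $(X,Y)$* is a point $(x,y)$ where $x$ is a position of $X$ and $y$ is a position of $Y$. It is *regular* if at least one of $x$ and $y$ is a top position. A *port* is a regular point where at least one of $x$ and $y$ is a boundary position. Paths can be cut and joined at regular points.

**Lemma 2.** *Let $p\le r\le q$ be points of $(X,Y)$, where $r$ is regular. A path from $p$ to $q$ through $r$ is valid iff its parts before and after $r$ are valid, and then its gain is the sum of their gains. In particular, $\mathrm{val}(p,q)\ge\mathrm{val}(p,r)+\mathrm{val}(r,q)$.*

*Proof.* By symmetry assume that $r=(x,y)$, where $x$ is a top position of $X$. A node of $F$ that straddles $x$ encloses the span of $X$. It has times $-\infty$ and $+\infty$ on all three paths, so it is unmatched and crosses nothing.

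Any other node $u$ of $F$ has both parentheses on one side of $x$, say before $x$. If $u$ is matched, both diagonal steps therefore lie in the first part. Passing from the whole path to the first part only replaces times after $r$ by $+\infty$, which changes no comparison with $o(u)$ or $c(u)$. Hence $u$ crosses a node on the whole path iff it does so on the first part. On the second part both times of $u$ are $-\infty$, and it crosses nothing. $\square$

## 3 Clustering

We use two ways of dividing a piece $X$.

- A *horizontal split* cuts the span at one or more top positions. Each hole goes to the part that contains it.
- A *vertical split* is made at a node $z$ of $X$ whose interior is nonempty and not a hole. The *inner part* has the interior of $z$ as its span and takes the holes inside it. The *outer part* keeps the span and the other holes, and gets the interior of $z$ as a new hole.

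A *cluster* is a piece with at most one hole. A pair of clusters $(X,Y)$ has $O(|X|+|Y|)$ ports.

**Lemma 3.** *In $O(n\log n)$ time we can build a binary tree of clusters, called the hierarchy, whose root is the whole tree, whose leaves are single nodes, and in which the children of a cluster are obtained by one split. On any downward path the size drops from $s$ to at most $\lceil s/2\rceil$ within $O(1)$ steps. A cluster $X$ has $O(|X|/s)$ descendants of size at least $s$.*

*Proof.* We divide a cluster $X$ of size $s\ge2$ into clusters of size at most $\lceil s/2\rceil$, using $O(1)$ binary splits and $O(s)$ time, and then recurse. There are two cases.

**Case 1:** $X$ has no hole. If some node has more than $s/2$ nodes in its subtree, split vertically at the lowest such node. The outer part has size at most $\lceil s/2\rceil$. What remains is a list of trees of size at most $s/2$ each. Split it horizontally on both sides of the tree containing its median node.

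**Case 2:** $X$ has a hole. Let $z_1,\dots,z_t$ be the nodes of $X$ that enclose the hole, from the top down. Let $z_i$ be the first of them with at most $s/2$ proper descendants among the nodes of $X$. If $i>1$, split vertically at $z_{i-1}$. The outer part has size less than $s/2$. Next, split off the siblings to the left and to the right of $z_i$ horizontally. These parts have no hole and are handled by Case 1. Finally, if $i<t$, split vertically at $z_i$. This leaves the single node $z_i$ and an inner part of size at most $s/2$.

Each node belongs to $O(1)$ clusters with size in $[2^j,2^{j+1})$. Hence $X$ has $O(|X|/2^j)$ descendants in this size range, and summing over $j$ gives the last claim. $\square$

## 4 A Cubic Algorithm

The *table* of $(X,Y)$ consists of $\mathrm{val}(p,q)$ for all ports $p$ and $q$. The *hole values* of $(X,Y)$ are the values $\mathrm{val}((h,y),(h',y'))$, where $[h,h')$ is a hole of $X$ and $y,y'$ are positions of $Y$, together with the symmetric values for the holes of $Y$. Note that $\mathrm{val}$ always refers to the full trees, including the contents of the holes.

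We show how to compute the table of a pair of clusters from its hole values. We only consider splits of $Y$, since splits of $X$ are symmetric. In all graphs below, an edge $(p,q)$ has $p\le q$ and weight $\mathrm{val}(p,q)$.

### 4.1 Horizontal Splits

Let $X$ and $Y$ be pieces, and let $Y$ be split horizontally into $Y_1,\dots,Y_t$. Define a graph whose vertices are the ports of the pairs $(X,Y_j)$. It has

- a *table edge* between any two ports $p\le q$ of the same pair, and
- a *hole edge* from $(h,y)$ to $(h',y')$ for every hole $[h,h')$ of $X$ and all top positions $y\le y'$ of $Y$.

Every port of $(X,Y)$ is a vertex.

**Lemma 4.** *For any vertices $p\le q$, $\mathrm{val}(p,q)$ is the maximum weight of a walk from $p$ to $q$. If $t=2$, three edges suffice.*

*Proof.* All vertices are regular for $(X,Y)$, so by Lemma 2 no walk has weight above $\mathrm{val}(p,q)$. Conversely, take an optimal path from $p$ to $q$. We use induction on the number of split positions strictly between the second coordinates of $p$ and $q$. If there are none, $(p,q)$ is a table edge. Otherwise let $y^*$ be one, and let $(x,y^*)$ be a point on the path. There are two cases.

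**Case 1:** $x$ is a position of $X$. Then $(x,y^*)$ is a vertex. We cut the path there and apply induction to both parts.

**Case 2:** $x$ is strictly inside a hole $[h,h')$, which is the interior of a node $z$. Let $(h,y)$ be the first point of the path with first coordinate $h$. We claim that $y$ is a top position of $Y$.

If $(h,y)=p$, this holds because $p$ is regular and $h$ is not a top position. Otherwise the step leading to $(h,y)$ opens $z$. Suppose that a node $v$ in the span of $Y$ straddles $y$. Since $y^*\ge y$ is a top position, $v$ closes no later than the point $(x,y^*)$. Therefore $o(v)\le o(z)<c(v)<c(z)$. If $o(v)<o(z)$, the nodes cross. If $o(v)=o(z)$, a diagonal step reads two nodes that are not matched. Both contradict validity, and the claim follows.

Symmetrically, the last point $(h',y')$ of the path with first coordinate $h'$ has $y'$ a top position. We cut the path at these two points. The middle part has gain at most the weight of a hole edge. Since $y\le y^*\le y'$, induction applies to the other two parts.

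For $t=2$, the two cases use two and three edges, respectively. $\square$

### 4.2 Vertical Splits

Let $X$ and $Y$ be clusters, and let $Y$ be split vertically at $z$ into an outer cluster $Y'$ and an inner cluster $Y''$. Define a graph whose vertices are those ports of $(X,Y')$ and $(X,Y'')$ that are regular for $(X,Y)$. It has an edge between any two vertices $p\le q$ that are ports of the same pair.

**Lemma 5.** *All ports of $(X,Y)$ are vertices. For any such ports $p\le q$, $\mathrm{val}(p,q)$ is the maximum weight of a walk from $p$ to $q$ with at most two edges.*

*Proof.* Let $[h,h')$ be the interior of $z$, and let $(x,y)$ be a port of $(X,Y)$. If $y\le h$ or $y\ge h'$, it is a port of $(X,Y')$. If $h\le y\le h'$, then $y$ is not a top position of $Y$. Hence $x$ is a top position of $X$, and $(x,y)$ is a port of $(X,Y'')$. This proves the first claim.

By Lemma 2, no walk has weight above $\mathrm{val}(p,q)$. Let $p=(x_p,y_p)$ and $q=(x_q,y_q)$. By the above, $(p,q)$ is an edge unless $y_p<h<y_q<h'$ or $h<y_p<h'<y_q$. The two cases are symmetric, so consider the first. Here $x_q$ is a top position.

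Take an optimal path, and let $(x,h)$ be the point reached by the step that opens $z$. Since $c(z)=+\infty$, this step is not diagonal. Suppose that a node $u$ in the span of $X$ straddles $x$. Since $x_q\ge x$ is a top position, $u$ closes on the path. Then $o(u)<o(z)<c(u)<c(z)$, contradicting validity.

Hence $x$ is a top position. The point $(x,h)$ is therefore a vertex and a port of both pairs. Cutting the path there gives the desired walk. $\square$

### 4.3 Single Nodes

**Lemma 6.** *If $X$ and $Y$ are single nodes, the table can be computed from the hole values in $O(1)$ time.*

*Proof.* Let $X$ be the node $u$, with span $[x_0,x_3)$ and interior $[x_1,x_2)$. Define $v$ and $y_0,\dots,y_3$ similarly for $Y$. Let $p\le q$ be ports. Unless $p\le(x_1,y_1)$ and $q\ge(x_2,y_2)$, one of the two ranges contains no complete node, and $\mathrm{val}(p,q)=0$.

Otherwise, consider a valid path from $p$ to $q$. The points $(x_1,y_1)$ and $(x_2,y_2)$ are not regular, so $u$ and $v$ do not both open at $-\infty$ or both close at $+\infty$. Their time intervals are therefore disjoint, equal, or strictly nested. Hence $\mathrm{val}(p,q)$ is the largest applicable value among the following.

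1. The value $0$, if the intervals are disjoint. Then no step is diagonal.
2. The value $\mathrm{val}((x_1,y_0),(x_2,y_3))$, if $v$ is inside $u$. This applies when both parentheses of $v$ lie between $p$ and $q$.
3. The value $\mathrm{val}((x_0,y_1),(x_3,y_2))$, if $u$ is inside $v$. This applies when both parentheses of $u$ lie between $p$ and $q$.
4. The value $g(u,v)+\mathrm{val}((x_1,y_1),(x_2,y_2))$, if $u$ and $v$ are matched. This applies when all four parentheses lie between $p$ and $q$.

The values in 2–4 are attained by extending an optimal inner path at both ends, and $0$ is a lower bound by Lemma 1. Each occurrence of $\mathrm{val}$ is a hole value, or is $0$ because an interior is empty. $\square$

### 4.4 The Algorithm

The following procedure takes two clusters from the hierarchies and their hole values, and returns their table.

**Solve$(X,Y)$:** If $X$ and $Y$ are single nodes, apply Lemma 6. Otherwise assume that $|Y|\ge|X|$, exchanging the roles of the trees if necessary. Let $Y'$ and $Y''$ be the children of $Y$. There are two cases.

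1. *The split is horizontal.* Compute Solve$(X,Y')$ and Solve$(X,Y'')$. Their hole values are among the given ones. Build the graph of Lemma 4.
2. *The split is vertical, with inner part $Y''$ spanning $[h,h')$.* Compute Solve$(X,Y'')$, whose hole values are among the given ones. The points $(x,h)$ and $(x,h')$ are ports of $(X,Y'')$ for every position $x$ of $X$. Hence the returned table contains the values for the hole of $Y'$. Use them to compute Solve$(X,Y')$. Build the graph of Lemma 5.

Compute the heaviest walks with at most three edges, using two max-plus products, and return their weights for the ports of $(X,Y)$.

**Lemma 7.** *Let $|X|,|Y|\le m$. Then Solve$(X,Y)$ is correct. For each power of two $s\le m$ it computes $O((m/s)^2)$ max-plus products of dimension $O(s)$, and these dominate its running time. The total time is $O(m^\mu)$. With the straightforward product, the space is $O(m^2)$.*

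*Proof.* Correctness follows from Lemmas 4–6 by induction.

Consider a recursive call on $(\hat X,\hat Y)$ with $s\le\max(|\hat X|,|\hat Y|)<2s$. It does $O(s^2)$ work besides its products and recursive calls. We always split the larger cluster, so $\hat X$ is either $X$ or a child of a cluster of size at least $s$. By Lemma 3 there are $O(m/s)$ choices for $\hat X$, and similarly for $\hat Y$. No pair occurs twice, since sibling calls cover disjoint sets of pairs of nodes. Hence there are $O((m/s)^2)$ such calls.

A max-plus product is a min-plus product with the signs reversed. Since $\mu>2$, the total time is $\sum_s O((m/s)^2s^\mu)=O(m^\mu)$. The recursion stack holds $O(1)$ calls for each $s$, so the space is $\sum_s O(s^2)=O(m^2)$. $\square$

The whole trees have no holes, and the two corners of the grid are ports. By Lemma 1, Solve$(F,G)$ therefore computes the alignment distance in $O(n^\mu)$ time.

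## 5 Trees of Small Degree

We now apply Solve only to clusters of size at most $\Delta$. A *block* is a maximal cluster of size at most $\Delta$ in the hierarchy. By Lemma 3, each tree has $O(n/\Delta)$ blocks.

The whole tree, and every hole of a block, is a concatenation of spans of blocks. This holds because both kinds of split preserve the property. We call the piece formed by the blocks of one such concatenation a *group*. A group may have many holes, each of which is the span of another group. However, it has at most $\Delta+1$ top positions.

### 5.1 Combining Blocks

Let $X=X_1\cdots X_t$ and $Y=Y_1\cdots Y_{t'}$ each be a group or a single block. Call the pair $(X_i,Y_j)$ *box* $(i,j)$. Define a graph whose vertices are the ports of the boxes. It has table edges within each box, hole edges for the holes of $X$ between top positions of $Y$, and hole edges for the holes of $Y$ between top positions of $X$.

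Apply Lemma 4 first to the split of $Y$, and then to the split of $X$ in each pair $(X,Y_j)$. It follows that for ports $p\le q$ of $(X,Y)$, some walk from $p$ to $q$ has weight $\mathrm{val}(p,q)$.

Let $S$ be a set of $O(\Delta)$ ports of $(X,Y)$. The following procedure computes a value $d(\sigma,q)$ for each $\sigma\in S$ and each vertex $q$.

**Sweep$(X,Y,S)$:** For $i:=1$ to $t$ and $j:=1$ to $t'$ do:

1. For each $\sigma\in S$ and each port $p$ of box $(i,j)$, let $e(\sigma,p)$ be the largest of the following values, or $-\infty$ if none applies:
   - $0$, if $p=\sigma$;
   - $d(\sigma,p)$, if $p$ is a port of an earlier box;
   - $d(\sigma,p')+\mathrm{val}(p',p)$, for each hole edge $(p',p)$ where $p'$ is a port of an earlier box.
2. For each $\sigma\in S$ and each port $q$ of the box, set $d(\sigma,q):=\max_p\big(e(\sigma,p)+\mathrm{val}(p,q)\big)$.

**Lemma 8.** *Given the edge weights, Sweep computes $\mathrm{val}(\sigma,q)$ for all $\sigma\in S$ and all ports $q$ of $(X,Y)$ in $O(tt'\Delta^\mu)$ time.*

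*Proof.* The hole edges entering a box form two matrices of dimension $O(\Delta)$. Each box therefore takes three products of this dimension. All vertices are regular for $(X,Y)$, so $d(\sigma,q)\le\mathrm{val}(\sigma,q)$ by Lemma 2.

It remains to show that, after box $(i,j)$ is processed, $d(\sigma,q)$ is at least the weight of every walk from $\sigma$ to a port $q$ of that box. We use induction on the boxes. Note that a vertex is a port of every box of which it is a point.

Let $p$ be the first vertex of the walk that is a port of box $(i,j)$. By Lemma 2, the rest of the walk has weight at most $\mathrm{val}(p,q)$. It thus suffices to show that $e(\sigma,p)$ is at least the weight of the walk up to $p$. This is clear if $p=\sigma$. Otherwise let $(p',p)$ be the edge entering $p$. Then $p'\le p$, and $p'$ is not in box $(i,j)$.

If $(p',p)$ is a hole edge, then $p'$ lies in an earlier box, and step 1 considers the edge. If it is a table edge of box $(i',j')$, then both endpoints also lie in box $(\min(i,i'),\min(j,j'))$. This box contains $p'$, so it is an earlier box, and step 1 considers $d(\sigma,p)$. In both cases the claim follows by induction. $\square$

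Now let $X=X_1\cdots X_t$ and $Y=Y_1\cdots Y_{t'}$ be groups with spans $[x^-,x^+)$ and $[y^-,y^+)$. The *row values* of $(X,Y)$ are the values $\mathrm{val}((x^-,y),(x^+,y'))$, where $y$ and $y'$ are both top positions of $Y$ or both positions of one block $Y_j$. The *column values* are defined symmetrically. We compute them for all pairs of groups, bottom-up in both trees.

Consider a pair $(X,Y)$. Each hole of $X$ is the span of a lower group $X^\downarrow$, and each hole of $Y$ is the span of a lower group $Y^\downarrow$. The row values of the pairs $(X^\downarrow,Y)$ and the column values of the pairs $(X,Y^\downarrow)$ contain the hole values of all boxes and the weights of all hole edges. We compute the table of each box with Solve, and then run the following sweeps:

- (a) one on $(X,Y)$, from the ports $(x^-,y)$ and $(x,y^-)$ where $x$ and $y$ are top positions;
- (b) one on each $(X,Y_j)$, from the ports $(x^-,y)$ where $y$ is a position of $Y_j$;
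- (c) one on each $(X_i,Y)$, from the ports $(x,y^-)$ where $x$ is a position of $X_i$.

These give all row and column values of $(X,Y)$. By Lemmas 7 and 8, the time is $O(tt'\Delta^\mu)$. Summing over all pairs of groups gives $O((n/\Delta)^2\Delta^\mu)=O(n^2\Delta^{\mu-2})$ time. The value required by Lemma 1 is a row value of the two topmost groups.

### 5.2 Reducing the Space

We now use the straightforward product and reorder the computation. Fix a group $X$. For $i=1,\dots,t$, *phase $i$* processes the boxes involving $X_i$, in all sweeps and for all groups $Y$, taking the groups $Y$ bottom-up. It needs the following data.

- The row values of the group in the hole of $X_i$, if there is one, against all groups of $G$.
- Those column values of the pairs $(X,Y^\downarrow)$ whose second point has its first coordinate in $X_i$. These are produced by sweeps (a) and (c) earlier in the same phase.
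- From earlier phases, the values $d$ at the vertices whose first coordinate is the left end of $X_i$, and at the starting points of the hole edges for holes of $Y$.

Each item takes $O(\Delta^2)$ space per block of $G$, and so do the tables and the other values computed in the phase. Hence a phase needs $O(n\Delta)$ space. After the last phase we keep only the row values of $X$, which also take $O(n\Delta)$ space.

To process $X$, we first recursively process the group in the hole that contains the most blocks, and keep its row values. We then run the phases. The group in any other hole is processed recursively just before the phase that needs it, and its row values are discarded afterwards.

No values are held during the first recursive call. Every other recursive call at least halves the number of blocks in the span. Hence $O(\log(2n/\Delta))$ calls hold values at any time, and the total space is $O(n\Delta\log(2n/\Delta))$. This completes the proof of Theorem 1.

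## 6 Integer Costs

To prove Corollary 3, we run Solve$(F,G)$ and implement the products counted in Lemma 7 as follows. For $s<\sqrt n$ we use the straightforward algorithm, which takes $\sum_s O((n/s)^2s^3)=O(n^{2.5})$ time in total. For $s\ge\sqrt n$ we replace $-\infty$ by a sufficiently large negative integer. All entries are then polynomially bounded in $s$.

Alman and Vassilevska Williams [1] showed that, for some constant $\delta>0$, APSP on $s$ nodes with polynomially bounded integer weights can be solved in $O(s^{3-\delta})$ time. The same bound follows for the min-plus product. Taking $\delta\le1/2$, Lemma 7 gives the first claim.

For unit costs we use the monotone min-plus product of Chi et al. [7], in the form given by Dürr [9]. Suppose that $A$ and $B$ are $s\times s$ integer matrices, and that each row of $B$ is monotone with entries in $[0,D]$, where $D$ is polynomial in $s$. Then their min-plus product can be computed in $\tilde O(\sqrt D\,s^{1+\omega/2})$ time by a randomized algorithm.

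In each product of Solve, the right factor is the weight matrix of the graph. It is the entrywise maximum of at most three matrices, one for each of the two tables and one for the hole edges. The columns of these matrices are indexed by regular points on $O(1)$ grid lines. If $q\le q'$ are two such points on the same line, then Lemmas 1 and 2 give $\mathrm{val}(p,q')\ge\mathrm{val}(p,q)$.

Hence each product splits into $O(1)$ products whose right factor has monotone rows. After negating and shifting the entries, we have $D=O(n)$. The total time is
$$O(n^{2.5})+\sum_s\tilde O\big((n/s)^2\sqrt n\,s^{1+\omega/2}\big)=\tilde O\big(n^{(3+\omega)/2}\big).$$
This proves Corollary 3.

## 7 A Reduction from Triangles

We give each node its own label and specify nonnegative gains $g(u,v)$. Unspecified gains are $0$. Such gains can be realized by a metric. Let $\Gamma$ be the largest gain. Set $\gamma(u,v)=2\Gamma-g(u,v)$ for $u\in F$ and $v\in G$, and set all other distances between distinct labels, including $\lambda$, to $\Gamma$. All nonzero distances lie in $[\Gamma,2\Gamma]$, so the triangle inequality holds.

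We will use that the matched pairs of an alignment preserve ancestry and left-to-right order.

### 7.1 A Single Instance

Let $w_1,w_2,w_3$ be $N\times N$ matrices with entries in $\{0,\dots,W\}$, indexed from $0$. Set
$$M=3W+1,\qquad C=10MN,\qquad C'=8NC,\qquad K=C'+3C+M(N-1).$$

The first tree is a star with root $\rho$. Its leaves form four consecutive *segments*. Segment $0$ has $N-1$ leaves, and segments $1,2,3$ have $N$ leaves each. For $t\ge1$, let $f_{t,b}$ be the leaf of segment $t$ that is followed by exactly $b$ leaves of that segment.

The second tree $B$ has root $e_{N-1}$ and degree $3$.

- For $i\ge1$, the children of $e_i$ are a leaf of type $0$, the node $e_{i-1}$, and a leaf of type $4$.
- The children of $e_0$ are $d_{1,0}$, $d_{2,0}$, and $d_{3,0}$.
- For $a<N-1$, the children of $d_{t,a}$ are a leaf of type $t$ and the node $d_{t,a+1}$. The node $d_{t,N-1}$ is a leaf with no type.

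Thus $e_i$ has $i$ descendants of type $0$ and $i$ of type $4$, and exactly $a$ leaves of type $t$ lie outside the subtree of $d_{t,a}$.

A leaf of segment $t$ has gain $2M$ with every leaf of type $t+1$. A leaf of segment $0$ also has gain $2M$ with every leaf of type $0$. Finally,
$$g(\rho,e_i)=C'-2Mi,\qquad g(f_{t,b},d_{t,a})=C-M(a+b)+w'_t(a,b),$$
where $w'_1(a,b)=w_1(N-1-a,b)$, $w'_2=w_2$, and $w'_3=w_3$.

**Lemma 9.** *The maximum gain of an alignment of the star and $B$ is*
$$K+\max_{i,j,k}\big(w_1(i,j)+w_2(j,k)+w_3(k,i)\big).$$

*Proof.* If $\rho$ is not matched with any $e_i$, the gain is less than $4N(C+W)\le C'<K$. So assume that $\rho$ is matched with $e_i$.

For each $t$, the nodes $d_{t,a}$ are nested, so at most one of them is matched with a leaf. If for some $t$ no pair $(f_{t,b},d_{t,a})$ is matched, the gain is at most $C'+2(C+W)+8MN<K$. So assume that $f_{t,b_t}$ is matched with $d_{t,a_t}$ for $t=1,2,3$.

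All other matched leaves of the star go to descendants of $e_i$ outside the subtrees of the nodes $d_{t,a_t}$, and they do so in order. Hence the numbers of pairs with gain $2M$ in the four segments are at most
$$\min(N-1,\,i+a_1),\qquad \min(b_1,a_2),\qquad \min(b_2,a_3),\qquad \min(b_3,i).$$
Using $2\min(x,y)=x+y-|x-y|$, the total gain is at most
$$K+\sum_{t=1}^3w'_t(a_t,b_t)-M\big(|N-1-i-a_1|+|b_1-a_2|+|b_2-a_3|+|b_3-i|\big).$$
If one of the four differences is nonzero, this is less than $K$. Otherwise it equals $K+w_1(i,b_1)+w_2(b_1,b_2)+w_3(b_2,i)$.

Conversely, for any $i,b_1,b_2$, choose the other indices so that the differences vanish, and match all the pairs counted above. The matched leaves of the star go to pairwise unrelated descendants of $e_i$ in left-to-right order. Inserting the unmatched leaves of the star between them gives an alignment that attains the bound. $\square$

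### 7.2 Combining Instances

We now prove Theorem 2. Divide the indices of $w$ into $r=\lceil n/N\rceil$ lists of length $N$, repeating an index if necessary. We build one alignment instance for each list. It tests all triples $(i,j,k)$ with $k$ in that list.

A *comb* with given subtrees is a path of nodes, where each node has the next subtree as its first child and the rest of the path as its second child. The trees are as follows.

- $F$ is a comb with $r$ subtrees. Each consists of a *cap* node whose only child is the root of a star.
- $G$ is a comb with $r$ *dummy* leaves, then $r$ copies of $B$, and then $r$ more dummy leaves.

Between star $x$ and copy $y$ we use the gains of Section 7.1, for the three submatrices of $w$ that arise when $i$ is in list $x$ and $j$ is in list $y$. Every cap has gain $K+\tau$ with every dummy. The trees have $O(n)$ nodes and degree $O(N)$, and the gains are computed in $O(n^2)$ time. We claim that the maximum gain exceeds $r(K+\tau)$ iff one of the tested triples has weight above $\tau$.

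Suppose that no tested triple has weight above $\tau$, and consider the contribution of one cap and its star. If the cap is matched with a dummy, no node of the star is matched, and the contribution is $K+\tau$. If the root of the star is matched with a node $e_i$ of some copy, then all matches of the star lie in that copy, and the contribution is at most $K+\tau$ by Lemma 9. Otherwise it is less than $4N(C+W)<K$. Hence the total gain is at most $r(K+\tau)$.

Conversely, suppose that lists $x$ and $y$ give a triple of weight above $\tau$. Align star $x$ with copy $y$ as in Lemma 9. Match the earlier caps with dummies before the copies, and the later caps with dummies after the copies. Open the path nodes of the two combs between the subtrees as they are needed, and close all of them at the end, in the reverse order of opening. No nodes cross, and the gain exceeds $r(K+\tau)$. This proves Theorem 2.

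## 8 Remarks and Open Problems

We have only described how to compute the distance. With the straightforward product, recording the choice made at each maximum also gives an optimal alignment in the same time, though not within the space bound of Theorem 1.

Lemma 9 shows that the general problem is hard already when one tree is a star and the other has degree $3$. However, the reduction uses a linear number of labels and polynomially large costs. It says nothing about unit costs, and we leave open whether the exponent $(3+\omega)/2$ can be improved in that case. It would also be interesting to know if $O(n^2\Delta)$ time can be achieved with near-linear space for all degrees.
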